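# The cogrowth series of almost every Baumslag–Solitar group is not D-finite

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathrm{BS}(N,M)=\langle a,b\mid a^Nb=ba^M\rangle$. For a finite symmetric generating set, let $c_n$ be the number of words of length $n$ representing the identity. The *cogrowth series* is $\mathcal C(z)=\sum c_nz^n$, and $R=1/\mu$ denotes its radius of convergence. The *standard* generators are $a^{\pm1},b^{\pm1}$.

**Previous results.**

- Elder, Rechnitzer, Janse van Rensburg and Wong [ERJW] proved that the standard series of $\mathrm{BS}(N,N)$ is D-finite. They conjectured that $c_{2n}\sim A_N\mu^{2n}n^{-2}$ for $N\ge2$. They verified this for $N\le4$, and for $N\le10$ using guessed differential equations.
- Bishop [Bi] extended D-finiteness to every finite generating set of every group that is virtually $\mathbb Z^d\times F_m$. This includes $\mathrm{BS}(N,\pm N)$.
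- Garrabrant and Pak [GP] proved non-D-finiteness for the solvable groups $\mathrm{BS}(1,M)$ with $|M|\ge2$. Bell and Mishna [BM] extended this to amenable groups of superpolynomial growth.
- Aggarwal, Elder and Rechnitzer [AER] proved $n^{-2}$ asymptotics for a different family of groups. They record the conjecture, which they attribute to [ERJW], that the standard series of $\mathrm{BS}(N,M)$ is not D-finite for distinct positive $N,M$.

To my knowledge, no case with $2\le|N|<|M|$ was known, for any generating set. We prove the last conjecture for a set of pairs of density one, and for $\mathrm{BS}(2,3)$.

**Theorem 1.** For each $K\ge2$ there is $N_0(K)$ with the following property. If $2\le N<|M|$, the standard cogrowth series of $\mathrm{BS}(N,M)$ is not D-finite in each of these cases:

- (a) $N=2$;
- (b) $N$ divides $M$;
- (c) $N\nmid M$, $|M|\le KN$ and $N\ge N_0(K)$.

In cases (a) and (b), $c_n\mu^{-n}$ decays faster than every power of $n$. In case (c), $\mathcal C$ is a $C^\infty$ function of $\sqrt{R-z}$ up to $z=R$, and its Taylor series there diverges.

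We also obtain an exact converse to the theorems of [ERJW] and [Bi].

**Theorem 2.** For nonzero integers $N,M$, the following are equivalent.

1. $|N|=|M|$.
2. The cogrowth series of $\mathrm{BS}(N,M)$ is D-finite for every finite symmetric generating set.
3. The standard two-variable cogrowth series, counting the letters $a^{\pm1}$ and $b^{\pm1}$ separately, is D-finite.

Finally, we prove the asymptotic conjecture of [ERJW].

**Theorem 3.** For the standard generators of $\mathrm{BS}(N,N)$, $N\ge2$, we have $c_{2n}\sim A_N\mu^{2n}n^{-2}$ with $A_N>0$, and $\mathcal C$ is transcendental.

For pairs outside Theorem 1, such as $(3,4)$, we do not settle the question for the standard one-variable series.

As in [GP], we use the André–Chudnovsky–Katz theorem [An]: a D-finite series with integer coefficients and positive radius of convergence satisfies a differential equation with regular singularities and rational exponents. So if $\mathcal C$ is D-finite, then near $R$ it is a finite sum of terms $(R-z)^r\log^j(R-z)h(z)$ with $h$ holomorphic. Uniqueness of asymptotic expansions and Pringsheim's theorem give the following.

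**Lemma 4.** Suppose $\mathcal C$ is D-finite. Then it is not $C^\infty$ on $[0,R]$. If it is $C^\infty$ in $\sqrt{R-z}$ up to $z=R$, its Taylor series in that variable converges.

## 2. The functional equation

Assume $2\le N\le M$; negative $M$ is dealt with below. Let $Q$ be a Laurent polynomial with nonnegative integer coefficients, $Q(q)=Q(q^{-1})$ and $[q]Q\ge1$. We use the generating multiset $\mathsf A=Q(a)+b+b^{-1}$. By Kesten's formula, $\mu$ is the norm of $\mathsf A$ on $\ell^2$ of the group.

Let $\mathcal W$ be the algebra of series $f=\sum_{k\in\mathbb Z}f_kt^k$ with $\|f\|=\sum|f_k|<\infty$, viewed as functions on the unit circle. Pairs carry the sum norm, and $\mathbf 1=(1,1)$. The symbol $\succeq$ denotes coefficientwise order. Put

$$S_df(q)=f(q^d),\qquad P_df(t)=\frac1d\sum_{q^d=t}f(q)=\sum_kf_{dk}t^k .$$

These are contractions on $\mathcal W$ and on every $L^p$. Also $P_d=S_d^*$ and $P_d(fS_dg)=gP_df$.

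Write $\lambda=1/z$ and $X=(U,V)\in\mathcal W^2$. On the open set $\mathcal D$ where $|z|(Q(1)+\|X\|)<1$, define

$$G=\frac1{\lambda-Q-S_NU-S_MV},\qquad x=P_MG,\qquad y=P_NG .$$

The series $G$ counts *line walks*. These are walks on $\mathbb Z$ starting at $0$, with a factor $z$ for each visit to a position. Their steps are those of $Q$, together with *$U$-jumps* by $Nk$ of weight $U_k$ and *$V$-jumps* by $Mk$ of weight $V_k$. We call $k$ the *label* of the jump.

Let $[t^k]F_1$ count line walks ending at $Mk$ with no $V$-jump from $M\mathbb Z$. Let $[t^k]F_2$ count those ending at $Nk$ with no $U$-jump from $N\mathbb Z$. Splitting at the first forbidden jump gives

$$F(z,X)=(F_1,F_2)=\Big(\frac{x}{1+xV},\ \frac{y}{1+yU}\Big).$$

Thus $F$ is analytic on $\mathcal D$, and is a power series with nonnegative coefficients in $z,U_k,V_k$.

Suppose $z>0$ and that $X\succeq0$ is *even*, meaning invariant under $t\mapsto t^{-1}$. Then $G>0$ on the circle. Put $A=P_M(G^2)$, $B=P_N(G^2)$, $s_1=(1+xV)^{-1}$ and $s_2=(1+yU)^{-1}$. The derivative $J=D_XF$ is

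$$J=\begin{pmatrix}s_1^2P_MG^2S_N&\kappa_1\\ \kappa_2&s_2^2P_NG^2S_M\end{pmatrix},\qquad \kappa_1=s_1^2(A-x^2),\quad \kappa_2=s_2^2(B-y^2).$$

It is positive in two senses.

- It counts line walks with one marked jump, so all its entries in the monomial basis are strictly positive. In particular $\kappa_i\succeq z^4$: take a step $+1$, the marked jump, and a step $-1$.
- It preserves pointwise nonnegativity, because $A\ge x^2$ and $B\ge y^2$.

A series $f\succeq0$ has $\|f\|=\|f\|_\infty=f(1)$. Hence

$$\|J^r\|\le\|J^r\mathbf 1\|\qquad\text{on }\mathcal W^2\text{ and on }(L^\infty)^2.\tag{1}$$

We now reorganise the decomposition of [ERJW, §3]. Give a walk of length $n$ in the Cayley graph weight $z^{n+1}$. Let $U_k(z)$ count walks from $b$ to $ba^{Mk}$ avoiding $\langle a\rangle$. Let $V_k(z)$ count walks from $b^{-1}$ to $b^{-1}a^{Nk}$ avoiding $\langle a\rangle$.

The left cosets of $\langle a\rangle$ form the Bass–Serre tree. Splitting walks at their visits to the initial coset gives $X(z)=F(z,X(z))$, and shows that $[q^k]G$ counts walks from $1$ to $a^k$. Therefore

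$$z\mathcal C(z)=[t^0]x,\qquad s_1=s_2=s:=1-UV,\qquad x=U/s,\qquad y=V/s.\tag{2}$$

The iterates of $F(z,\cdot)$ starting from $0$ increase to $X(z)$. The automorphism $a\mapsto a^{-1}$, $b\mapsto b$ shows that $X(z)$ is even. So the same equations hold for $\mathrm{BS}(N,-M)$, and the sign of $M$ is irrelevant.

Write $J(z)$ for $J$ at this solution, and put $\gamma=G(1)$. On the circle,

$$G(q)^{-1}\ge\gamma^{-1}+Q(1)-Q(q).\tag{3}$$

**Lemma 5.** For $0<z\le R$, the point $(z,X(z))$ lies in $\mathcal D$, and

$$\mathcal M(z)=\begin{pmatrix}s^2\gamma^2/M&\kappa_1\\ \kappa_2&s^2\gamma^2/N\end{pmatrix}\Big|_{t=1}$$

has spectral radius at most $1$. For $z<R$ the series $\sum_rJ(z)^r\mathbf 1$ converges in $\mathcal W^2$. The spectral radius of $J(R)$ on $(L^\infty)^2$ is at most $1$.

*Proof.* Let $f_m$ be the indicator of $\{a,\dots,a^m\}$. The number of words of length $n$ lying in $\langle a\rangle$ is $\lim_m\langle\mathsf A^nf_m,f_m\rangle/m\le\mu^n$. So $\gamma<\infty$ for $z<R$, which forces $(z,X(z))\in\mathcal D$.

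Differentiation gives $X'\succeq JX'+\mathbf 1$, so $\sum J^r\mathbf 1\preceq X'$. Pointwise positivity gives $(J^r\mathbf 1)(1)\ge\mathcal M^r\mathbf 1$. Thus $\mathcal M(z)$ has spectral radius less than $1$ for $z<R$.

Suppose $\gamma\to\infty$ as $z\uparrow R$. By (3), $x(1)\sim\gamma/M$ and $y(1)\sim\gamma/N$. Since $s^2xy=1-s$, we get $s(1)^2\gamma^2\to NM$. Then $\mathcal M_{22}\to M>1$, a contradiction. Hence $(R,X(R))\in\mathcal D$, and $X(z)\to X(R)$ in norm.

Let $\mathsf S$ exchange the two components, and fix $\epsilon>0$. For $z$ near $R$ we have $J(R)\le(1+\epsilon)J(z)+\epsilon\mathsf S$ in the pointwise sense. Also $\mathsf S\preceq z^{-4}J(z)$ coefficientwise. Using these in turn,

$$(J(R)^r\mathbf 1)(1)\le(1+\epsilon+\epsilon z^{-4})^r(J(z)^r\mathbf 1)(1).$$

With (1), this proves the last assertion. ∎

## 3. A criterion for rapid decay

**Proposition 6.** Suppose $1-J(R)$ is invertible on $(L^p)^2$ for all $2\le p<\infty$. Then $c_nR^n$ decays faster than every power of $n$, and $\mathcal C$ is not D-finite. The hypothesis holds if $J(R)$ has spectral radius less than $1$ on $(L^2)^2$.

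*Proof.* Since $J(z)\to J(R)$ in operator norm, $(1-J(z))^{-1}$ is bounded on each $(L^p)^2$, uniformly for $z$ near $R$.

Differentiate $X=F(z,X)$ $j$ times. Then $(1-J)X^{(j)}$ is a finite expression in $X',\dots,X^{(j-1)}$ and uniformly bounded functions, formed using sums, products and the operators $P_d,S_d$. By induction and Hölder's inequality, every $X^{(j)}$ is bounded in every $L^p$, $p<\infty$, as $z\uparrow R$.

So all derivatives of $z\mathcal C(z)=\int x$ are bounded. This gives $\sum n^jc_nR^n<\infty$ for every $j$, and Lemma 4 applies. The last assertion follows from Lemma 5 and the Riesz–Thorin theorem applied to $J(R)^r$. ∎

## 4. Proofs of Theorem 1(a), (b) and Theorem 2

### 4.1. Two necessary inequalities

At $z=R$ and $t=1$ put $\bar x=x/\gamma$, $\bar y=y/\gamma$, $\bar A=A/\gamma^2$, $\bar B=B/\gamma^2$ and $h=s\gamma$. Put

$$p=\sqrt{\bar A\bar B},\qquad \kappa=\sqrt{(\bar A-\bar x^2)(\bar B-\bar y^2)} .$$

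Let $\Lambda$ be the largest eigenvalue of $\begin{pmatrix}1/M&\kappa\\ \kappa&1/N\end{pmatrix}$. The difference $\Lambda-\kappa$ is nonincreasing in $\kappa$, and is at least $\frac12(1/N+1/M)$.

**Lemma 7.** If $J(R)$ has spectral radius at least $1$ on $(L^2)^2$, then $p\ge\Lambda-\kappa$ and $\gamma\ge3/2$.

*Proof.* We have $s^{-1}J_{11}s=(GS_Ms)^*(GS_Ns)$, and $s^{-1}J_{22}s$ is its adjoint. The two factors have squared norms $\sup s^2A$ and $\sup s^2B$. The functions $s^2A=J_{11}1$, $s^2B=J_{22}1$, $\kappa_1$ and $\kappa_2$ are $\succeq0$, so their suprema occur at $t=1$.

Taking norms blockwise, the $L^2$ spectral radius is at most $h^2(p+\kappa)$. Lemma 5 gives $h^2\Lambda\le1$, which proves the first inequality.

Put $m=\bar x\bar y$. Since $0<G\le\gamma$, we have $m\ge p^2$. Cauchy–Schwarz gives $\kappa\le p-m$, so $h^{-2}\le2p-p^2$. By (2), $s=1-h^2m$, and so

$$\frac1\gamma=\frac1h-hm\le\frac{2p(1-p)}{\sqrt{2p-p^2}} .$$

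Thus $\gamma^{-2}\le4p(1-p)^2/(2-p)\le4/9$. For $p\le2/3$ the last step uses $p(1-p)^2\le4/27$, and for $2/3\le p\le1$ it is immediate. ∎

### 4.2. Proof of Theorem 2

That (1) implies (2) is Bishop's theorem. That (1) implies (3) follows from the proof in [ERJW], which is unchanged when the letters $a^{\pm1}$ receive their own variable.

For the converses we may assume $1\le N<M$. Consider the two families

$$Q=\sum_{0<|j|\le L}q^j\qquad\text{and}\qquad Q=L(q+q^{-1}).$$

The first defines a generating set. The series for the second is the two-variable series evaluated at $(Lz,z)$, a substitution that preserves D-finiteness [Li]. It suffices to find a non-D-finite series in each family. For $N=1$, take $L=1$ and use [GP].

Let $N\ge2$. In both families, $Q(1)-Q(q)\to\infty$ as $L\to\infty$ for every fixed $q\ne1$. Suppose the hypothesis of Lemma 7 held for infinitely many $L$. Then (3) would give $p\to(NM)^{-1/2}$ along those $L$. This contradicts $p\ge\frac12(1/N+1/M)$. So Proposition 6 applies for all large $L$. ∎

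### 4.3. Proof of Theorem 1(a)

Let $N=2$ and $Q=q+q^{-1}$, and suppose the hypothesis of Lemma 7 holds. By (3),

$$G(e^{i\theta})/\gamma\le(4-3\cos\theta)^{-1}.$$

Hence $\bar B\le25/49$. Also $\bar B-\bar y^2\le1/4$.

If $M=3$, then $\bar A\le\frac13(1+\frac8{121})$ and $\bar A-\bar x^2\le2/9$. So $\kappa^2\le1/18$ and

$$p<0.426<0.43<\tfrac23-\tfrac1{\sqrt{18}}\le\Lambda-\kappa .$$

Let $M\ge5$. The Fourier coefficients of $(4-3\cos\theta)^{-2}$ are the self-convolution of a two-sided geometric sequence, so they are positive and decrease with $|k|$. The average of this function over the $M$th roots of unity therefore decreases with $M$. Evaluating at $M=5$ gives $\bar A<0.253$. Thus $p<0.36$ and $\kappa^2\le\bar A(1-\bar A)/4<0.22^2$. Replacing $1/M$ by $0$ in the matrix defining $\Lambda$ gives

$$\Lambda-\kappa\ge\tfrac14+\sqrt{\tfrac1{16}+0.22^2}-0.22>0.36 .$$

Both cases contradict Lemma 7, so Proposition 6 applies. The case $M=4$ is part of (b). ∎

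### 4.4. Proof of Theorem 1(b)

We use a factorisation of Wiener–Hopf type. Let $M=dN$ with $d\ge2$, and put $D=s^2B=J_{22}1$. Then

$$J_{11}f=s^2P_d(Bf),\qquad J_{22}g=D\,S_dg,\qquad J_{11}(fS_dg)=gJ_{11}f .$$

Define

$$Y_0=0,\qquad \Phi_n=\frac{D}{1-\kappa_2Y_n},\qquad Y_{n+1}=\kappa_1+J_{11}(Y_n\Phi_n).$$

For $z<R$ let $(f,g)=X'(z)$, so that $(f,g)\succeq J(f,g)$. Suppose $Y_n\succeq0$ and $Y_ng\preceq f$. Then $g\succeq\kappa_2Y_ng+DS_dg$. This gives

$$(\kappa_2Y_n)(1)+D(1)\le1\tag{4}$$

and $g\succeq\Phi_nS_dg$. Consequently $f\succeq\kappa_1g+J_{11}(Y_ng)\succeq Y_{n+1}g$. So (4) holds for all $n$, and by continuity it also holds at $z=R$.

Fix $z=R$. The $Y_n$ increase, and are bounded by (4). In the limit we obtain even series $Y,\Phi\succeq0$ such that $e=1-\kappa_2Y$ is invertible and

$$\Phi=D/e,\qquad Y=\kappa_1+J_{11}(Y\Phi),\qquad \Phi(1)\le1 .$$

All coefficients of $\Phi$ are positive, so $|\Phi(t)|<1$ for $t\ne1$. The operator $T=\Phi S_d$ satisfies $\int|Tg|^p=\int P_d(|\Phi|^p)|g|^p$. Hence $T$, and by duality $T^*$, have norm less than $1$ on $L^p$ for $1<p<\infty$.

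For arbitrary $f,g\in L^p$ write $(1-J)(f+Yg,g)=(v_1,v_2)$. Substitution gives

$$v_2=e(1-T)g-\kappa_2f,\qquad v_1+J_{11}(Ye^{-1}v_2)=f-J_{11}(e^{-1}f)=s^2(1-T^*)s^{-2}f .$$

This triangular system is invertible, so Proposition 6 applies. ∎

## 5. Proof of Theorem 1(c)

Here $Q=q+q^{-1}$. Write $\beta=M/N=M'/N'$ in lowest terms, so $N'\ge2$, and put $\alpha=\log M'/\log N'$.

If the assertion fails, it fails along a sequence with $N\to\infty$ and $1<\beta\le K$. Passing to a subsequence, we are in one of two cases.

- **Case I:** $N'\to\infty$, so $\alpha\to1$.
- **Case II:** $\beta$ is constant, so $\gcd(N,M)\to\infty$.

We prove the assertion for all large members of such a sequence. The notation $o(1)$ refers to this sequence.

### 5.1. Paths and their limiting weights

Regard a pair in $\mathcal W^2$ as a function on the *states* $(i,k)\in\{1,2\}\times\mathbb Z$. Call $i$ the *type*. The *zero states* are $o=(1,0)$ and $o'=(2,0)$. The entry of $J$ for the step $(j,k)\to(i,k')$ is the coefficient $w_{ij}(l)$, where

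$$l=m_ik'-n_jk,\qquad m_1=n_2=M,\qquad m_2=n_1=N,$$

$$w_{11}=(S_Ms_1)^2G^2,\quad w_{22}=(S_Ns_2)^2G^2,\quad w_{12}=S_M\kappa_1,\quad w_{21}=S_N\kappa_2 .$$

A *path* is a sequence of states, weighted by the product of these entries. Its *height* $h_r$ starts at $0$. It rises by $1$ at a step of type $2\to2$, falls by $1$ at a step of type $1\to1$, and is otherwise unchanged. The formula for $l$ gives a translation property:

> **(T)** If every $\beta^{h_r}k$ is an integer, the paths $(i_r,k_r)_r$ and $(i_r,k_r+\beta^{h_r}k)_r$ have the same weight.

Put $u_*=1/\sqrt3$. At $\lambda=\sqrt{12}$ and $U=V=u_*$ we have $G=\frac{\sqrt3}2\sum_l3^{-|l|/2}q^l$. At that point, as $N\to\infty$, we get $x,y\to\sqrt3/2$, $s_i\to2/3$, $F\to u_*\mathbf 1$, and

$$w_{11}(l),w_{22}(l)\to\tfrac13(2+|l|)3^{-|l|/2},\qquad w_{12}(l),w_{21}(l)\to\tfrac13 1_{\{l=0\}} .\tag{5}$$

**Lemma 8.** We have $\mu\to\sqrt{12}$ and $U_0(R),V_0(R)\to u_*$.

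*Proof.* Comparison with the free group gives $\mu\ge\sqrt{12}$. For fixed $\lambda>\sqrt{12}$ and large $N$ we have $\|F_i(z,u_*\mathbf 1)\|<u_*$. By pointwise positivity of $D_XF$, both components of every iterate of $F$ from $0$ have norm at most $u_*$. So $G$ converges and $\mu\le\lambda$.

By Britton's lemma, each fixed coefficient of $U_0(z)$ and $V_0(z)$ eventually agrees with that of the free-group series $(1-\sqrt{1-12z^2})/(6z)$. Hence both lower limits are at least $u_*$.

The block of $J(R)$ on the zero states has spectral radius at most $1$, by Lemma 5 and continuity. By monotonicity and (5), it is at least $\frac13\begin{pmatrix}2&1\\1&2\end{pmatrix}-o(1)$. Its diagonal entries contain the monomials $2z^3U_0$ and $2z^3V_0$. So an upper limit exceeding $u_*$ would make its spectral radius exceed $1$. ∎

### 5.2. Paths avoiding the zero states

Fix $\eta=1/200$ and define

$$\omega(k)=\eta^{-1}\log(2K)+\log^+|k|,\qquad \|f\|_{[p]}=\sum_{i,k}|f(i,k)|\,\omega(k)^p .$$

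Let $\mathcal E$ be the space on which all these norms are finite. Let $\Pi$ set the values at the zero states to $0$. Put $\rho=\alpha(1+\eta)^2$. Take $\theta=0.9$ in Case I and $\theta=\rho^{-6}/2$ in Case II. Then $\theta\rho^6<0.99$ for large $N$.

Let $\delta>0$ be small. Call an even pair $Z$ *admissible* if $0\preceq Z\preceq X(R)$, it agrees with $X(R)$ at the zero states, and $\|\Pi Z\|_{[4]}\le\delta$. In this subsection $J=D_XF(R,Z)$ with $Z$ admissible.

Unless stated otherwise, constants $C$ in §§5.2–5.3 are independent of $N,\delta,Z$. The symbol $\varepsilon$ denotes any quantity bounded by $C\delta+o(1)$.

The weight $\omega(l/N)^4$ is submultiplicative, and $S_N\Pi Z$, $S_M\Pi Z$ have norm at most $C\delta$ for it. By Lemma 8 and the Neumann series, each $w_{ij}$ is within $\varepsilon$ of its limit (5) in $\ell^1$ with this weight.

Let $\psi(\xi)$ be the total weight of paths from $\xi$ stopped on reaching $o$, with $\psi(o)=1$. Let $\varphi$ be the total weight of first returns to $o$. Lemma 5 and monotonicity give $\varphi\le1$. We need two estimates.

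**(P1)** *Consider a family of paths from one zero state, all ending at zero states, none a prefix of another. Its total weight is at most $1+\varepsilon$.*

Indeed, $\psi(\xi)\ge\sum_{\xi'}J(\xi\to\xi')\psi(\xi')$. Applied at $o$ and $o'$, this gives $|\psi(o')-1|\le\varepsilon$. Iterating the inequality along the family proves (P1).

**(P2)** *Let $I\ni0$ be an integer interval, and let $h\in I$ be at distance $d$ from one of its endpoints. Paths between zero states with heights in $I$ and final height $h$ have total weight at most $C(d+1)$.*

Adding steps between $o$ and $o'$ reduces this to paths from $o$ to $o$. Their heights at successive visits to $o$ form a possibly killed random walk, in which the step $-1$ has probability at least $1/2$. Assign any missing mass to that step.

Replace $I$ by the half-line with the chosen endpoint. Split the walk when it first attains its position nearest that endpoint; there are at most $d+1$ such positions. The first part has probability at most $1$. After time reversal, the second part is counted by the expected number of weak ladder epochs at a specified height. This is at most $1/(1-\zeta)$, where $\zeta$ is the probability that the first weak ladder height is zero. The number $\zeta$ is the same in both directions [Fe, Ch. XII], so $\zeta\le1/2$. This proves (P2).

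Call a step $(j,k)\to(i,k')$ between nonzero states *tame* if $\omega(k')\le(1+\eta)\omega(k)$. Write $\Pi J\Pi=T+W$, where $T$ contains the tame steps. A step in $W$ has $|k'|>2K|k|$, so $|l|\ge N$ and $|k'|\le2|l|/N$. Therefore

$$\|Wf\|_{[4]}\le\varepsilon\|f\|_{[0]},\qquad\text{and similarly}\qquad \|\Pi J\mathbf 1\|_{[4]}\le\varepsilon .\tag{6}$$

**Lemma 9.** For small $\delta$ and large $N$, the operator $\mathcal T=\sum_{r\ge0}T^r$ satisfies

$$\|\mathcal Tf\|_{[p]}\le C_p\|f\|_{[p+2]}\qquad(p\ge0).$$

For $p\le4$ the constant is independent of $N,\delta,Z$.

*Proof.* An *escape* is a path of positive length that starts at a zero state and visits no zero state afterwards. Let $\Sigma$ be the total weight of escapes, each multiplied by $n+\omega(k)^2$, where $n$ is its length and $(i,k)$ its endpoint. Let $\Sigma_r$ be the same sum over lengths $n\le r$.

We show by induction that $\Sigma_r\le\delta_1$, for a small constant $\delta_1$ chosen before $\delta$. Assume this for $r$. In Steps 1 and 2, all paths have length at most $r$.

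*Step 1: stages.* Consider a tame path starting at $(i,k)$, $k\ne0$. The set $I_k=\{h:\beta^hk\in\mathbb Z\}$ is an interval with at most $3\omega(k)$ elements. For $h\in I_k$ we have $|\beta^hk|\le|k|^\alpha$.

Define the *offset* $e_n=k_n-\beta^{h_n}k$. The first *stage* of the path ends at the first $n$ with $h_n\notin I_k$ or $|e_n|>|k|$. The next stage is defined in the same way from the state then reached. Before a stage ends, $|k_n|\le2|k|^\alpha$. By tameness, $\omega(k_n)\le\rho\,\omega(k)$ throughout the stage, including its last state.

While the height stays in $I_k$, property (T) shows that the offsets form a path of the same weight starting at a zero state. Split this offset path at its last zero state. By (P2), the possible first parts have total weight at most $C\omega(k)^2$. So unfinished stages have total weight at most $C\omega(k)^2$.

Finished stages are of three kinds.

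1. *The height stays in $I_k$.* The offset path ends with an escape whose endpoint exceeds $|k|$ in modulus. The total weight is at most $C\omega(k)^2\cdot\Sigma_r/\omega(k)^2$.
2. *The last step leaves $I_k$ from a nonzero offset.* If the preceding escape has length $n$, it starts at one of two determined heights, each within $n$ of an endpoint of $I_k$. By (P2), the total weight is at most $C\Sigma_r$.
3. *The last step leaves $I_k$ from offset zero.* For this step, $l$ is a multiple of $\gcd(N,M)$ in a fixed nonzero class modulo $N$ or $M$. At most one member of the class has $|l|<N/2$. By (5), the weights of this step sum to at most $\vartheta+\varepsilon$ times the weight for $l=0$, where $\vartheta=\sqrt3/2$ in Case I and $\vartheta=0$ in Case II. Extend the offset path by the step with $l=0$. Then (P1) bounds the total weight by $\vartheta+\varepsilon$.

Since $\vartheta<\theta$, finished stages from any state have total weight at most $\theta$ when $\delta_1,\delta$ are small and $N$ is large.

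*Step 2: closing the induction.* Summing over the number $j$ of finished stages gives, for $p\le4$,

$$\|\mathcal T\mathbf 1_{(i,k)}\|_{[p]}\le C\sum_j\theta^j(\rho^j\omega(k))^{p+2}\le C\omega(k)^{p+2}.$$

By (6), the same bound holds for

$$\mathcal R=\sum_n(\Pi J\Pi)^n=\sum_n\mathcal T(W\mathcal T)^n .\tag{7}$$

With $f=\Pi J\mathbf 1$ and $\mathcal R$ truncated at length $r$, we get

$$\Sigma_{r+1}\le\|\mathcal R^2f\|_{[0]}+\|\mathcal Rf\|_{[2]}\le C\|f\|_{[4]}\le\varepsilon\le\delta_1 .$$

This closes the induction and proves the lemma for $p\le4$.

*Step 3: all $p$.* Now fix $N,M,Z$, and let constants depend on them. Let $S$ consist of $\infty$ and the primes dividing $NM$. We use Evertse's theorem [Ev], in the form stated in [BDJ, Theorem 3.5]. For each $n$ and $\epsilon>0$ there is $c>0$ such that

$$\Big|\sum_iy_i\Big|_{v_0}\ge c\,\frac{\max_i|y_i|_{v_0}}{\big(\prod_{v\in S}\max_i|y_i|_v\big)^{\epsilon}\prod_i\prod_{v\in S}|y_i|_v}$$

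whenever $v_0\in S$ and $y_0,\dots,y_n\in\mathbb Z[1/NM]$ have no vanishing nonempty subsum.

Suppose $k'\ne0$ is reached from $k$ in at most $n$ finished stages, whose final offsets have modulus at most $L$. These offsets $e_i$ lie in $(NM)^{-1}\mathbb Z$. With $e_0=k$, we can write $k'=\sum_iy_i$, where $y_i=e_i\beta^{d_i}$ and $d_i\in\mathbb Z$. Delete a maximal vanishing subsum, and let $d$ be the largest remaining $|d_i|$.

In the following estimates, constants also depend on $n$ and $L$. Since $N',M'\ge2$, some prime $v_0$ satisfies $\max|y_i|_{v_0}\ge2^d/(C|k|)$. Also

$$\prod_i\prod_v|y_i|_v\le C|k|,\qquad \prod_v\max_i|y_i|_v\le C|k|M^{2d}.$$

Choose $\epsilon$ with $M^{2\epsilon}=\sqrt2$. Since $|k'|_{v_0}\le1$, Evertse's theorem gives $2^{d/2}\le C|k|^3$. Hence

$$\omega(k')\le(H-1)\,\omega(k)+C(n,L),\qquad H=2+6\log_2K.\tag{8}$$

Consider sequences of finished stages stopped when $\omega$ first exceeds $H\tau$. Let $\pi(\tau)\le1$ be the supremum of their total weight over initial states with $\omega\le\tau$.

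Sequences with more than $n$ stages contribute at most $\theta^n$. The weight of stages with final offset exceeding $L$ in modulus tends to $0$ as $L\to\infty$, uniformly in the initial state. Indeed, the three estimates in Step 1 bound it by tails of the convergent sums $\Sigma$ and $\sum_l|w_{ij}(l)|$. By (8), no other sequences contribute once $\tau$ is large. So $\pi(\tau)\to0$.

Each such first passage ends with $\omega\le\rho H\tau$. Consequently, for every $\epsilon>0$, the weight of first passage above $(\rho H)^j\omega(k)$ is at most $C_\epsilon\epsilon^j$. All continuations by finished stages have total weight at most $1/(1-\theta)$. Summing over $j$ and appending an unfinished stage proves the bound for every $p$. ∎

### 5.3. The actual solution

**Lemma 10.** For small $\delta$ and large $N$, the pair $X(R)$ is admissible and lies in $\mathcal E$.

*Proof.* Let $Z$ be admissible. Consider a line walk contributing to $F(R,Z)$ at a state $(i,k')$ with $k'\ne0$. If it has a jump with label $k\ne0$ and $\omega(k')\le(1+\eta)\omega(k)$, it is counted in $T\Pi Z$. Hence

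$$\Pi F(R,Z)\preceq E+T\Pi Z,\tag{9}$$

where $E$ counts the remaining line walks.

Take a remaining walk with $n$ steps. Then $|k'|$ is at most $nK$ times the largest modulus of a label, or at most $n$ if all labels vanish. It follows that $\omega(k')\le C\log(n+1)$. If at most one label is nonzero, then $n\ge N$.

Since $(2+2u_*)/\sqrt{12}<0.92$, line walks with $n$ steps have total weight at most $0.95^n$. Those with at least two nonzero labels have weight at most $Cn^2\delta^2\,0.95^n$. Thus $E\in\mathcal E$ and $\|E\|_{[6]}\le C\delta^2+o(1)$.

Put $Z_0=(1-\Pi)X(R)$ and $Z_{n+1}=Z_0+\Pi F(R,Z_n)$. These pairs increase to $X(R)$. Suppose $Z_n$ is admissible. By (9), $\Pi Z_{n+1}$ has finite norm $\|\cdot\|_{[4]}$ and is at most $E+T\Pi Z_{n+1}$. Iterating this inequality and using Lemma 9 gives $\Pi Z_{n+1}\preceq\mathcal TE$. Hence

$$\|\Pi Z_{n+1}\|_{[4]}\le C\delta^2+o(1)\le\delta .$$

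So $X(R)$ is admissible. Applying (9) to $Z=X(R)$ now gives $\Pi X(R)\preceq\mathcal TE\in\mathcal E$. ∎

From now on $N,M$ are fixed, $J=J(z)$, and constants may depend on $N,M$.

We have $\omega(k_1+\dots+k_n)^p\le n^p\sum\omega(k_i)^p$, and the weight of line walks decays geometrically in their number of steps. So every derivative of $F$ along the solution is bounded in every norm $\|\cdot\|_{[p]}$, uniformly up to $R$. For the same reason the $w_{ij}$ have all these norms finite, so $\|Wf\|_{[p]}\le C_p\|f\|_{[0]}$. By (7), $\mathcal R$ satisfies the bounds of Lemma 9 for all $p$.

Let $\Pi_o$ set only the value at $o$ to zero, and put $\mathcal R_o=\sum_r(\Pi_oJ\Pi_o)^r$. First returns to $o'$ avoiding $o$ have weight less than $1$, because $0<\psi(o')<\infty$. Splitting paths at $o'$ therefore gives

$$\|\mathcal R_of\|_{[p]}\le C_p\|f\|_{[p+2]},\qquad \psi(i,k)\le C\omega(k)^2 .\tag{10}$$

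By monotonicity these bounds are uniform for $z\le R$.

Suppose $f=Jf+h$ with $f,h\in\mathcal E$; for $z<R$ it suffices that $f,h\in\mathcal W^2$. Solving away from $o$, and then substituting at $o$, gives

$$\Pi_of=\mathcal R_o\Pi_o\big(f(o)J\mathbf 1_o+h\big),\qquad(1-\varphi)f(o)=\langle\psi,h\rangle .\tag{11}$$

Moreover $\varphi=1$ at $z=R$. Otherwise (10) would make $\sum J(R)^r\mathbf 1$ converge, and by (1) the operator $1-J(R)$ would be invertible on $\mathcal W^2$. The implicit function theorem would then continue $\mathcal C$ through $R$, contrary to Pringsheim's theorem.

### 5.4. Smoothness

Parametrise the solution by $u=U_0(z)$. Put $\mathbf b=-\partial_\lambda F=(J_{11}1,J_{22}1)$. Differentiating $n$ times in $u$ gives

$$X^{(n)}=JX^{(n)}-\lambda^{(n)}\mathbf b+(\text{terms involving only lower derivatives}).$$

Here $X^{(n)}(o)$ equals $1$ for $n=1$ and $0$ for $n>1$. Also $\langle\psi,\mathbf b\rangle\ge z^2$.

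Inductively, the second identity of (11) bounds $\lambda^{(n)}$, and the first bounds $X^{(n)}$ in every norm of $\mathcal E$. So $\lambda$, $X$ and $g=z\mathcal C(z)$ are $C^\infty$ in $u$ up to $u_c=U_0(R)$.

At $u_c$, the identity $\varphi=1$ and (11) give $\lambda'=0$. They also show that every coordinate of $X'$ is positive, whence $\lambda''>0$ and $g'>0$. Thus $\sqrt{\lambda-\mu}$ is a smooth coordinate there. It differs from $\sqrt{R-z}$ by an analytic change of coordinate, so $\mathcal C$ is $C^\infty$ in $\sqrt{R-z}$.

### 5.5. Divergence

Use the smooth coordinate $\sigma=u-u_c-5(\lambda-\mu)$. Write the formal Taylor series as

$$\lambda-\mu=\ell=\sum_{n\ge2}\ell_n\sigma^n,\qquad X=\sum_{n\ge0}X_n\sigma^n,\qquad \hat u=u-u_c=\sigma+5\ell .$$

Now $J=J(R)$. For $n\ge1$ put $Y_n=X_n-\ell_n\mathbf 1$, with $\ell_1=0$.

*Step 1: $\ell_n\ge0$ and $Y_n\succeq0$.* Replacing $\mu$ by $\mu+\ell$ in $F_1$ amounts to replacing $U$ by $U-\ell$. In $F_2$ it amounts to replacing $V$ by $V-\ell$. So for $n\ge2$,

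$$X_n=JX_n-\ell_n\mathbf b+E_n=JY_n+\ell_n(\kappa_1,\kappa_2)+E_n,\tag{12}$$

where $E_n$ is a sum of positive multilinear expressions in the $X_i,Y_i$ with $1\le i<n$.

Inductively $E_n\succeq0$, and (11) gives $\ell_n=\langle\psi,E_n\rangle/\langle\psi,\mathbf b\rangle\ge0$. Subtract $\ell_n\mathbf 1$ from (12) and apply (11) to $Y_n$, noting that $Y_n(o)=4\ell_n$. The only negative term away from $o$ is $-\ell_n$ at $o'$. It is absorbed because $4J(o\to o')\ge1$. Hence

$$\Pi_oY_n\succeq\mathcal R_o\Pi_oE_n\succeq0 .\tag{13}$$

*Step 2: $\hat u$ diverges.* For $\xi\ne o$, let $\Theta(\xi)$ be the total weight of closed paths of positive length at $\xi$ that avoid $o$.

Prefixing a line walk with a permitted jump of label $0$ shows that $D_X^2F(\mathbf 1,f)\succeq R\,Jf$ for $f\succeq0$. Since $Y_1$ is positive, $E_n\succeq cJY_{n-1}$ with $c>0$ independent of $n$. By (12) and (13),

$$X_n(o)\ge J(\xi\to o)\,(c\,\Theta(\xi))^{n-1}Y_1(\xi).$$

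It therefore suffices to show that $\Theta$ is unbounded. As in the theory of Lifshitz tails, this comes from distant regions that imitate a critical one.

Let $a_r(h)$ be the weight of paths from $o$ to $o$ of length $r$ and final height $h$. First returns have total weight $1$, have finite mean length by (10), and include a path of length $1$. By the renewal theorem, $\sum_ha_r(h)$ tends to a positive limit.

Write $\bar\imath=3-i$. On $L^2$ we have $J_{ij}^*=s^{-2}J_{\bar\jmath\bar\imath}s^2$. The weight of paths between zero states with types $i_0,\dots,i_r$ is $\int J_{i_ri_{r-1}}\cdots J_{i_1i_0}1$. Taking adjoints and using pointwise positivity, this is at most a fixed constant times the weight for types $\bar\imath_r,\dots,\bar\imath_0$. The latter sequence has the opposite final height. Hence $a_{r+2}(-h)\ge c\,a_r(h)$, and by Cauchy–Schwarz

$$a_{2r+2}(0)\ge c\sum_ha_r(h)^2\ge c'/r .$$

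So $\sum_ra_r(0)=\infty$. By (T), any finite collection of these height-zero closed paths translates to closed paths at $(1,(NM)^j)$ avoiding $o$, once $j$ is large. Thus $\Theta$ is unbounded.

*Step 3: comparison with $g$.* Let $U,V$ now denote the formal series in $\sigma$. By Step 1, $U-\ell\succeq u_c$.

In $U=F_1(R,U-\ell,V)$, retain only the following line walks. They start with a step $+1$ and end with a step $-1$. In between they stay in the residues $1,\dots,9$ modulo $M$, using unit steps, $U$-jumps of label $0$, and exactly $j$ $V$-jumps. If $\mathsf P$ is the adjacency matrix of the path on nine vertices, this gives

$$U\succeq R^2\big[(\mu-u_c-\mathsf P)^{-j-1}\big]_{11}V^j .$$

The smallest eigenvalue of $\mu-u_c-\mathsf P$ tends to $5/\sqrt3-2\cos(\pi/10)\in(0,0.99)$. Hence $V^j\preceq C(0.99)^jU$ for $j\ge1$. Symmetrically, $U^j\preceq C(0.99)^jV$. By (2),

$$x=\sum_{j\ge0}U^{j+1}V^j\preceq U+C_1UV\preceq U+C_2V^2\preceq C_3U .$$

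Taking constant terms in $t$, the series $\hat g=g-g|_{\sigma=0}$ satisfies $0\preceq\hat g\preceq C_3\hat u$.

*Step 4: conclusion.* Suppose the Taylor series of $g$ in $\sqrt{\lambda-\mu}$ converges. Its linear coefficient is nonzero, so inversion gives $\ell=\sum_{j\ge2}k_j\hat g^{\,j}$, where $\sum k_jv^j$ is convergent. Then

$$\hat u\preceq\sigma+5\sum_{j\ge2}|k_j|(C_3\hat u)^j .$$

By induction on coefficients, $\hat u$ is majorised by the solution without constant term of the corresponding equation. That solution converges by the implicit function theorem, contradicting Step 2.

So the Taylor series diverges, and $\mathcal C$ is not D-finite by Lemma 4. ∎

## 6. Proof of Theorem 3

We use the standard analysis of a square-root singularity with a parameter; see [FS, Chs. VII and IX] and compare [AER].

Let $M=N\ge2$, so that $U=V$. Since $S_NU$ is constant on each set $\{q:q^N=t\}$, the equation holds separately for each $t$:

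$$U(z,t)=\Phi(z,U(z,t),t),\qquad \Phi(z,u,t)=F_1(z,u\mathbf 1)(t).$$

By Lemma 5, $\Phi$ is analytic near $(R,U(R,1),1)$, and $\Phi_u\le1$ at that point. In fact $\Phi_u=1$ there. Otherwise $x(z,1)$, which has nonnegative coefficients and radius $R$, would be holomorphic at $R$.

Along the solution, $\Phi_u=(J_{11}+J_{12})1$ has all its coefficients in $t$ positive. So $|\Phi_u|<1$ for $t\ne1$ and $z\le R$. The $z$-derivatives of $x$ are therefore bounded away from $t=1$.

Put $t=e^{i\theta}$. At the critical point $\Phi_z>0$, $\Phi_{uu}>0$ and $\Phi_{\theta\theta}<0$, and $\Phi$ is even in $\theta$. Weierstrass preparation and $x=U/(1-U^2)$ give

$$x=f_0(z,\theta)-f_1(z,\theta)\sqrt{\Delta(z,\theta)},$$

$$\Delta=d_1(R-z)+d_2\theta^2+O\big((|R-z|+\theta^2)^2\big).$$

Here $f_0,f_1,\Delta$ are analytic, and $f_1(R,0),d_1,d_2>0$. Hence

$$\partial_z^2x=\tfrac14f_1\Delta_z^2\Delta^{-3/2}+O(\Delta^{-1/2}).$$

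Integrating in $\theta$ gives $(z\mathcal C)''\sim c/(R-z)$ with $c>0$. Then $(z\mathcal C)'$ diverges logarithmically, which is impossible for an algebraic function.

By Karamata's theorem [Fe, Ch. XIII], $\sum_{n\le m}n^2c_nR^n\sim c'm$ with $c'>0$. The odd terms vanish because the relator has even length. The sequence $c_{2n}R^{2n}$ is nonincreasing, since it consists of the even moments of the self-adjoint contraction $R\mathsf A$. Comparing the partial sums at $m$ and $(1\pm\epsilon)m$, and letting $\epsilon\to0$, gives $c_{2n}R^{2n}\sim A_Nn^{-2}$. ∎
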